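\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{times}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Ng}{\mathcal{N}}
\newcommand{\Sr}{\mathcal{S}}
\newcommand{\Br}{\mathcal{B}}
\newcommand{\HS}{\mathrm{HS}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rot}{curl}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Berezin-Li-Yau inequalities with non-constant field]
{Berezin-Li-Yau inequalities with non-constant magnetic field in three dimensions}
\author{Claude}
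\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the Berezin-Li-Yau inequality with the semiclassical constant for magnetic Dirichlet Laplacians in $\R^3$, for all open sets of finite measure and all energies, whenever the field varies slowly on the scale of its own magnetic length. For bounded fields generated by currents outside the domain it holds above an energy proportional to the field strength. Both bounds contain a geometric and a diamagnetic remainder of optimal order.
\end{abstract}

\maketitle

\section{\bf Introduction}

Let $\Omega\subset\R^d$ be an open set of finite measure and let $A\in L^2_{\rm loc}(\Omega,\R^d)$. Closing the form $\|(i\nabla+A)u\|^2$ on $C_0^\infty(\Omega)$ defines the magnetic Dirichlet Laplacian $H(A)$. It has discrete spectrum, and we list its eigenvalues $\lambda_j=\lambda_j(\Omega;A)$ in increasing order, with multiplicity.

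For $A=0$ and $\gamma\geq1$ the Riesz means never exceed their Weyl asymptotics:
\begin{equation}\label{berezin}
\sum_j(\Lambda-\lambda_j)_+^\gamma\ \leq\ L^{cl}_{\gamma,d}\,|\Omega|\,\Lambda^{\gamma+\frac d2},\qquad
L^{cl}_{\gamma,d}=\frac{\Gamma(\gamma+1)}{(4\pi)^{\frac d2}\,\Gamma(\gamma+1+\frac d2)}.
\end{equation}
This is Berezin's inequality \cite{Be}. The case $\gamma=1$ implies all larger $\gamma$ \cite{AL}, and it is equivalent to the bound of Li and Yau \cite{LY},
\begin{equation}\label{liyau}
\sum_{j=1}^N\lambda_j\ \geq\ C_d\,|\Omega|^{-\frac2d}N^{1+\frac2d},\qquad C_d=\frac{4\pi d}{d+2}\,\Gamma\Big(\frac d2+1\Big)^{\frac2d}.
\end{equation}
The constants are sharp, but lower order terms can be added, as Melas \cite{Me} and many later authors have shown.

A magnetic field raises the lowest eigenvalue, but it may lower the others. The literature gives the following for $A\neq0$.
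\begin{itemize}
\item For $\gamma\geq\frac32$, inequality \eqref{berezin} is true for every field \cite{LW}, also with remainder terms \cite{W,BEKW}.
\item For $\gamma=1$ it is true for constant fields \cite{ELV}. In the plane, Kova\v r\'{\i}k and Weidl \cite{KW} added a remainder of Melas type; see also \cite{BEKW,FLP}.
\item For $\gamma<1$ a constant field in the plane violates it \cite{FLW}.
\item For $\gamma=1$ and general fields it is true up to a factor. The operator-valued inequality of Read and Schulz \cite{RS}, with the lifting argument of \cite{LW}, gives the factor $2/\sqrt3$.
\end{itemize}
Whether \eqref{berezin} holds for non-constant fields when $1\leq\gamma<\frac32$ is a question that goes back to \cite{ELV} and is restated in \cite{KW}. The proof in \cite{ELV} rests on a pointwise bound for the spectral density of the Landau Hamiltonian, and this bound does not extend to general fields \cite{FH}. We know of no published result that gives \eqref{liyau} for all $\Omega\subset\R^3$ for even one non-constant field.

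\smallskip
In this paper we prove \eqref{berezin} and \eqref{liyau} in dimension three for all fields that vary slowly in a scale invariant sense, see Theorem \ref{thm:slow}. No symmetry is required, the field may be unbounded, and its direction may turn. We also obtain a bound for general fields whose only error term involves the electric current, see Theorem \ref{thm:high}. The question for completely arbitrary fields in $\R^3$ is not settled here; Remark \ref{rem:open} says what is left.

The proof starts from the sum rules of Harrell and Stubbe \cite{HS}. They yield \eqref{berezin} for $\gamma\geq2$ \cite{HH}, and they are not affected by a magnetic field \cite{FLM}. For $\gamma=1$ they express the difference of the two sides of \eqref{berezin} as a sum over pairs of eigenvalues. Only the pairs separated by $\Lambda$ can contribute negatively, and we compensate these by a Bochner inequality. The closest earlier argument is due to Speciel \cite{Sp}, who combined the sum rules with a positive commutator for $d=2$ and $A=0$, and recovered \eqref{liyau} in that case. The main work below is to control the terms produced by the field, uniformly in the domain.

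\section{\bf Main results}

\subsection{Preliminaries}
From now on $d=3$, and $\Omega$ is any open set of finite measure. We write
$$
B=\rot A,\qquad J=\rot B,\qquad L=L^{cl}_{1,3}=\frac1{15\pi^2},
$$
so that $J$ is the current which generates the field $B$. Our remainder terms are
\begin{align*}
\Sr(\Omega,\Lambda)&=\min\big\{|\Omega|\,\Lambda^{5/2},\ |\Omega|^{2/3}\Lambda^2\big\},\\
\Br(\Omega,\Lambda)&=\Lambda^{1/2}\int_\Omega\min\{|B|,\Lambda\}^2\,dx .
\end{align*}
The letters $c$, $C$, $\eps$ denote positive constants that do not depend on $\Omega$, $A$, $\Lambda$ or $N$. The first theorem involves a small absolute constant $\eps_0>0$.

\begin{assumption}\label{ass}
The potential $A$ belongs to $C^2(\R^3,\R^3)$ and
\begin{equation}\label{slow}
|\nabla B(x)|\ \leq\ \eps_0\,|B(x)|^{3/2}\qquad\text{for all }x\in\R^3.
\end{equation}
\end{assumption}

\begin{remark}
Condition \eqref{slow} says that the relative change of $B$ over one magnetic length $|B|^{-1/2}$ is small. If $|\nabla B_0|\,|B_0|^{-3/2}$ is bounded, then $bB_0$ satisfies \eqref{slow} for all large $b$. This covers every smooth periodic field without zeros, for instance $B_0=(0,\cos x_1,\sin x_1)$. It also covers growing fields such as $(0,0,1+x_1^2+x_2^2)$ and $(x_2,x_3,1)$.
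\end{remark}

\subsection{Main results: slowly varying fields}

\begin{theorem}\label{thm:slow}
There are absolute constants $\eps_0,c>0$ such that, under Assumption \ref{ass}, for all $\Omega$ and all $\Lambda>0$
\begin{equation}\label{main}
\sum_j(\Lambda-\lambda_j)_+\ \leq\ L\,|\Omega|\,\Lambda^{5/2}-c\,\Sr(\Omega,\Lambda)-c\,\Br(\Omega,\Lambda).
\end{equation}
In particular, \eqref{berezin} holds for all $\gamma\geq1$.
\end{theorem}

\begin{corollary}\label{cor:slow}
Under Assumption \ref{ass}, for all $\Omega$ and all $N\geq1$
\begin{equation}\label{mainly}
\sum_{j=1}^N\lambda_j\ \geq\ C_3\,\frac{N^{5/3}}{|\Omega|^{2/3}}+c\,\frac{N^{4/3}}{|\Omega|^{2/3}}+c\,\Br\Big(\Omega,\frac{N^{2/3}}{|\Omega|^{2/3}}\Big).
\end{equation}
\end{corollary}

\begin{remark}
The remainders in \cite{Me,KW} are linear in $N$. The power $N^{4/3}$ is that of the second Weyl term \cite{FG} and cannot be increased. The order of $\Br$ is optimal too. For a constant field with $|B|\ll\Lambda$, the two sides of \eqref{berezin} differ on large cubes by $(1+o(1))\,|B|^2\Lambda^{1/2}|\Omega|/(24\pi^2)$. This follows from \eqref{landau} below and the Euler-Maclaurin formula.
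\end{remark}

\subsection{Main results: general fields}
In the next theorem $A\in L^2_{\rm loc}(\Omega,\R^3)$ is given only on $\Omega$, and $B$ and $J$ are taken in the sense of distributions.

\begin{theorem}\label{thm:high}
Let $1<p<\frac32$. There are constants $\eps,c,C$, depending only on $p$, such that the following holds. If $|B|\leq\eps\Lambda$ and $|J|\leq\eps\Lambda^{3/2}$ almost everywhere in $\Omega$, then
\begin{equation}\label{high}
\sum_j(\Lambda-\lambda_j)_+\leq L\,|\Omega|\,\Lambda^{\frac52}-c\,\Sr(\Omega,\Lambda)-c\,\Br(\Omega,\Lambda)+C\Lambda^{\frac{5-3p}2}\int_\Omega|J|^p\,dx.
\end{equation}
\end{theorem}

For fields produced by currents outside $\Omega$ the error term disappears.

\begin{corollary}\label{cor:vacuum}
Let $B\in L^\infty(\Omega)$ and $\rot B=0$ in $\Omega$. Then \eqref{main} holds for all $\Lambda\geq C\|B\|_\infty$, and \eqref{mainly} holds for all $N\geq C|\Omega|\,\|B\|_\infty^{3/2}$.
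\end{corollary}

\section{\bf Proofs of the main results}

\subsection{Sum rules}
We begin with Theorem \ref{thm:high}. By scaling we take $\Lambda=1$. We may also suppose that $\Omega$ is bounded and smooth and that $A\in C^\infty(\overline\Omega)$. Indeed, the left side of \eqref{high} is the supremum of $\sum_j(1-\|(i\nabla+A)\varphi_j\|^2)$ over finite orthonormal families in $C_0^\infty(\Omega)$. Such a family is supported in a smooth set $\Omega'\Subset\Omega$. Mollifying $A$ does not increase $\|B\|_\infty$ or $\|J\|_\infty$, and $A$, $B$, $J$ are recovered in $L^2(\Omega')$. So we can apply the smooth case on $\Omega'$, remove the mollification, and let $\Omega'$ increase to $\Omega$.

Put $\Pi=i\nabla+A$ and $H=H(A)$. Let $u_j$ be orthonormal eigenfunctions, and set
$$
v_{kj}=\langle u_k,\Pi u_j\rangle\in\C^3,\qquad w_{jk}=|v_{kj}|^2=w_{kj}.
$$
Scalar products are linear in the second entry. In sums over $j$ and $k$ we abbreviate $a=\lambda_j$ and $b=\lambda_k$. We write $f[a,b]=(f(b)-f(a))/(b-a)$.

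The relation $[H,x]=2i\Pi$ gives $(b-a)\langle u_k,xu_j\rangle=2iv_{kj}$. Hence $w_{jk}=0$ if $a=b$, and such pairs are omitted from all sums. Moreover, for bounded $f$,
\begin{equation}\label{comm}
\langle u_k,[x,f(H)]u_j\rangle=-2i\,v_{kj}\,f[a,b].
\end{equation}
For real $\varphi\in C^\infty(\overline\Omega)$ an integration by parts shows that
\begin{equation}\label{fsum}
\sum_k(b-a)\,|\langle u_k,\varphi u_j\rangle|^2=\int_\Omega|\nabla\varphi|^2|u_j|^2\,dx.
\end{equation}
Parseval's identity, and \eqref{fsum} for the coordinate functions, give the sum rules
\begin{equation}\label{rules}
\sum_kw_{jk}=a,\qquad\sum_k\frac{w_{jk}}{b-a}=\frac34 .
\end{equation}

Let $R_\gamma(s)=\sum_j(s-\lambda_j)_+^\gamma$ and
$$
Y(s)=\sum_{j<k}w_{jk}\,\frac{(s-a)_+(b-s)_+}{b-a}.
$$
Multiply the second sum rule by $(s-a)_+^2$ and sum over $j$. Symmetrize the terms with $a,b<s$ and use the first sum rule. The result is the identity of Harrell and Stubbe,
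\begin{equation}\label{hs}
sR_1(s)=\tfrac74R_2(s)+Y(s).
\end{equation}
Since $R_2'=2R_1$, it says that $(s^{-7/2}R_2)'=2s^{-9/2}Y$. By Weyl's law $s^{-7/2}R_2(s)$ tends to $\frac47L|\Omega|$, and so
\begin{equation}\label{r2}
\tfrac47L|\Omega|\,s^{7/2}-R_2(s)=2s^{7/2}\int_s^\infty Y(r)\,r^{-9/2}\,dr.
\end{equation}
We insert this into \eqref{hs} at $s=1$ and obtain
\begin{equation}\label{defect}
L|\Omega|-R_1(1)=\sum_{j<k}w_{jk}\,\kappa(a,b),
\end{equation}
where, for $0<a<b$,
$$
(b-a)\,\kappa(a,b)=\frac72\int_1^\infty(s-a)_+(b-s)_+\,s^{-9/2}\,ds-(1-a)_+(b-1)_+ .
$$
Note that $\kappa(a,b)=0$ for $b\leq1$. We compare $\kappa$ with
$$
\kappa_0(a,b)=\tfrac14\big(a^{-\frac32}-b^{-\frac32}\big)\Big(\frac1a-\frac1b\Big)
\quad\text{and}\quad
m(a,b)=(1+a)^{-\frac52}\Big(\frac{b-a}{1+b}\Big)^2 .
$$

\begin{lemma}\label{lem:kappa}
If $1\leq a<b$, then $\kappa\geq\frac{14}9\kappa_0$ and $\kappa_0\geq\frac14m$. If $a\leq1<b$, then
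\begin{equation}\label{cross}
(b-a)\,\kappa(a,b)=(b-1)\,\kappa(1,b)-\tfrac25(1-a)(1-b^{-5/2})
\end{equation}
and
\begin{equation}\label{cross2}
\kappa(a,b)\ \geq\ -\tfrac14\,b^{-3/2}\Big(\frac1a-\frac1b\Big).
\end{equation}
\end{lemma}

\begin{proof}
Put $\alpha=a^{-1/2}$ and $\beta=b^{-1/2}$. For $a\geq1$, integration gives
$$
\kappa=\frac25(\alpha^5+\beta^5)-\frac8{15}\,\frac{\alpha^3-\beta^3}{b-a}
=\frac{2(\alpha-\beta)^2}{15(\alpha+\beta)}\,(3Q-\alpha^2\beta^2),
$$
where $Q=(\alpha+\beta)^2(\alpha^2+\alpha\beta+\beta^2)\geq12\alpha^2\beta^2$. Since $\kappa_0=(\alpha-\beta)^2Q/(4(\alpha+\beta))$, we get $\kappa/\kappa_0\geq\frac8{15}\cdot\frac{35}{12}=\frac{14}9$. The bound $1-(a/b)^{3/2}\geq1-a/b$ gives $\kappa_0\geq\frac14m$.

For $a\leq1<b$, formula \eqref{cross} follows on writing $s-a=(s-1)+(1-a)$. Next,
$$
(b-a)^2=\big((1-a)b+(b-1)a\big)^2\geq4ab(1-a)(b-1).
$$
Hence \eqref{cross2} follows once we know that $(b-1)\kappa(1,b)$ is at least
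$$
\tfrac25(1-b^{-5/2})-(b-1)b^{-3/2}=\tfrac15(1-\beta)^2(2-\beta-4\beta^2-2\beta^3).
$$
The right side is at most $\frac25(1-\beta)^2(1-\beta^3)$, while
$$
(b-1)\,\kappa_0(1,b)=\frac{(1+\beta)^2}{4\beta^2}\,(1-\beta)^2(1-\beta^3)\geq(1-\beta)^2(1-\beta^3).\qedhere
$$
\end{proof}

All errors will be measured by the quantity
$$
\M=\sum_{j<k}w_{jk}\,m(a,b).
$$
It is finite by \eqref{rules}, \eqref{defect} and Lemma \ref{lem:kappa}. We shall often use the elementary bound
\begin{equation}\label{Mbound}
\sum_{j,k}w_{jk}\,(1+a)^{-9/2}\min\{|b-a|,1\}^2\leq C\M .
\end{equation}
A quantity will be called \emph{negligible} if for each $\tau>0$ there are $\eps_\tau$ and $C_\tau$, independent of $\Omega$ and $A$, such that its modulus is at most
$$
\tau\big(\M+\|B\|_2^2\big)+C_\tau\|J\|_p^p\qquad\text{whenever}\quad\|B\|_\infty+\|J\|_\infty\leq\eps_\tau .
$$
The symbol $\Ng$ stands for any negligible quantity. We always suppose that $\|B\|_\infty+\|J\|_\infty\leq\frac12$.

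\subsection{Estimates in terms of $\M$}
The field enters through the Hermitian matrix
$$
F_{\mu\nu}=[\Pi_\mu,\Pi_\nu]=i\sum_\rho\epsilon_{\mu\nu\rho}B_\rho,\qquad Fz=i\,z\times B .
$$
Let $K_t=e^{-tH}$ and $K=K_1$. We extend the kernel of $K_t$ by zero to $\R^3\times\R^3$. The diamagnetic inequality (see e.g.\ \cite{Fr}) gives
\begin{equation}\label{diamag}
|K_t(x,y)|\leq g_t(x-y),\qquad g_t(z)=(4\pi t)^{-3/2}e^{-|z|^2/4t}.
\end{equation}

\begin{lemma}\label{lem:heat}
Let $Z_t=\Pi K_t-\frac1{2it}[x,K_t]$ and $r_j=\Pi Ku_j-K\Pi u_j$. Then
\begin{gather}
\int_\Omega\int_{\R^3}\big(g_t(x-y)^2-|K_t(x,y)|^2\big)\,dy\,dx\leq C_t\,\M,\label{heat}\\
\|Z_t\|_{\HS}^2\leq C_t\,\M,\qquad\sum_j\|r_j\|^2\leq C\M.\label{Z}
\end{gather}
\end{lemma}

\begin{proof}
The left side of \eqref{heat} equals $(8\pi t)^{-3/2}|\Omega|-\tr e^{-2tH}$. By \eqref{r2} this is
$$
8t^3\int_0^\infty Y(r)\,r^{-9/2}\int_0^rs^{7/2}e^{-2ts}\,ds\,dr\leq C_t\int_0^\infty Y(r)(1+r)^{-9/2}\,dr .
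$$
Treating the cases $b-a\leq1+a$ and $b-a>1+a$ separately, we find
$$
\int_a^b\frac{(r-a)(b-r)}{b-a}\,(1+r)^{-9/2}\,dr\leq m(a,b).
$$
This proves \eqref{heat}. By \eqref{comm} and the mean value theorem, the matrix elements of $Z_t$ are bounded by $|v_{kj}|\,|e^{-ta}-e^{-tb}|$. Also $\langle u_k,r_j\rangle=v_{kj}(e^{-a}-e^{-b})$. Since $(e^{-ta}-e^{-tb})^2\leq C_t\,m(a,b)$ for $a<b$, we obtain \eqref{Z}.
\end{proof}

The next lemma is a weighted Weyl law. The factor $\frac23$ in it will be essential. Let $dn(\lambda)=(4\pi^2)^{-1}\lambda^{1/2}d\lambda$ be the free density of states.

\begin{lemma}\label{lem:weyl}
Let $h$ be a fixed bounded, piecewise continuous function of compact support on $[0,\infty)$. Then
\begin{align*}
\sum_jh(\lambda_j)\,\|Bu_j\|^2&=\|B\|_2^2\int h\,dn+\Ng,\\
\sum_jh(\lambda_j)\,\|F\Pi u_j\|^2&=\tfrac23\,\|B\|_2^2\int\lambda\,h\,dn+\Ng .
\end{align*}
\end{lemma}

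\begin{proof}
First take $h(\lambda)=e^{-2t\lambda}$. The first sum is $\iint|B(x)|^2|K_t(x,y)|^2$, and by \eqref{heat} the error is at most $C_t\|B\|_\infty^2\M$.

The second sum is $\|F\Pi K_t\|_{\HS}^2$. By \eqref{Z}, its square root differs by at most $C_t\|B\|_\infty\M^{1/2}$ from the square root of
$$
\frac1{4t^2}\int_\Omega\int_{\R^3}|B(x)\times(x-y)|^2\,|K_t(x,y)|^2\,dy\,dx .
$$
If $|K_t|$ is replaced by $g_t$, this integral becomes $\frac23\|B\|_2^2\int\lambda e^{-2t\lambda}dn$. We have $g_t^2-|K_t|^2\leq2g_t(g_t-|K_t|)$ and $(g_t-|K_t|)^2\leq g_t^2-|K_t|^2$. So by the Schwarz inequality and \eqref{heat} the replacement costs at most $C_t\|B\|_\infty\|B\|_2\,\M^{1/2}$. All these errors are negligible.

For general $h$ we use Karamata's argument. Given $\tau>0$, the Weierstrass theorem provides finite linear combinations $h_\pm$ of $e^{-\lambda},e^{-2\lambda},\dots$ with $h_-\leq h\leq h_+$ and $\int(h_+-h_-)(1+\lambda)\,dn<\tau$. The weights in both sums are non-negative, so the claim follows.
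\end{proof}

\begin{lemma}\label{lem:far}
For fixed $T,\delta>0$,
$$
\sum_{a\leq T}\ \sum_{|b-a|>\delta}|\langle u_k,F\Pi u_j\rangle|^2\leq C\big(\|B\|_\infty^2\M+\|J\|_2^2\big).
$$
\end{lemma}

\begin{proof}
In the range of summation $|e^{-a}-e^{-b}|\geq c$, and
$$
(e^{-a}-e^{-b})\,\langle u_k,F\Pi u_j\rangle=\langle u_k,Fr_j\rangle+\langle u_k,[F,K]\Pi u_j\rangle .
$$
The first term is controlled by \eqref{Z}. The vectors $\Pi u_j$ are orthogonal, so the second term contributes at most $CT\|[F,K]\|_{\HS}^2$.

Let $\zeta=(\sum_je^{-2\lambda_j}|u_j|^2)^{1/2}$. This function lies in $H^1_0(\Omega)$, and $\zeta\leq1$ by \eqref{diamag}. From $(e^{-a}-e^{-b})^2\leq\frac12(b-a)(e^{-2a}-e^{-2b})$ and \eqref{fsum} we get
$$
\|[F,K]\|_{\HS}^2\leq2\int_\Omega\zeta^2|\nabla B|^2\,dx .
$$
We have $\|\nabla(\zeta B)\|^2=\|\rot(\zeta B)\|^2+\|\operatorname{div}(\zeta B)\|^2$ and $\operatorname{div}B=0$. Hence the last integral is at most $C\|J\|_2^2+C\|B\|_\infty^2\|\nabla\zeta\|^2$. Finally,
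$$
\zeta\nabla\zeta=\im\sum_je^{-2a}\,\overline{u_j}\,\Pi u_j=\im\sum_je^{-a}\,\overline{u_j}\,r_j ,
$$
because $\sum_{j,k}e^{-a-b}\,\overline{u_j}\,v_{kj}\,u_k$ is real. Thus $|\nabla\zeta|^2\leq\sum_j|r_j|^2$, and $\|\nabla\zeta\|^2\leq C\M$ by \eqref{Z}.
\end{proof}

We turn to the current densities
$$
I_f(x)=\sum_jf(\lambda_j)\,\re\big(\overline{u_j(x)}\,\Pi u_j(x)\big).
$$
We have to allow a jump of $f$ at the energy $\Lambda=1$.

\begin{lemma}\label{lem:current}
Let $f$ be a fixed function supported in $[0,T]$ which is Lipschitz on $[0,1]$ and on $(1,\infty)$. Then for every measurable $U\subset\Omega$ and every $0<\sigma\leq1$
\begin{equation}\label{weakL3}
\int_U|I_f|\,dx\leq C\big(\sigma|U|+\sigma^{-2}\M\big).
\end{equation}
Moreover, $\int_\Omega J\cdot I_f\,dx$ is negligible.
\end{lemma}

\begin{proof}
Let $\chi$ be the characteristic function of $U$, and put
$$
D(a)=\sqrt{(a-1)^2+\sigma^2},\qquad\phi(a)=\sigma\arctan\frac{a-1}\sigma,\qquad\psi=\phi'=\frac{\sigma^2}{D^2}.
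$$

\emph{Step 1: states near the energy $1$.} Let $\Psi=(\psi(H)K)^{1/2}$ and $X=\|\Psi\chi\|_{\HS}^2$. We claim that
\begin{equation}\label{wegner}
X\leq C\big(\sigma|U|+\sigma^{-2}\M\big).
\end{equation}
We evaluate
$$
\Theta=\sum_\mu\tr\big(\chi\,[x_\mu,K]\,[x_\mu,\phi(H)]\,K\chi\big)
$$
in two ways. First, $[x_\mu,\phi]K=[x_\mu,\phi K]-\phi[x_\mu,K]$, and $x_\mu$ commutes with $\chi$. Therefore
$$
\Theta=-\sum_\mu\tr\big(\chi\,[x_\mu,[x_\mu,K]]\,\phi(H)K\chi+\chi\,[x_\mu,K]\,\phi(H)\,[x_\mu,K]\,\chi\big).
$$
Since $|\phi|\leq\pi\sigma/2$, the bound \eqref{diamag} gives $|\Theta|\leq C\sigma|U|$.

For the second evaluation we use
$$
|\phi[a,b]-\psi(a)|\leq C\,\frac{\min\{|b-a|,1\}}{D(a)} .
$$
If $|b-a|\leq D(a)/2$, this holds because $|\psi'|\leq16\sigma^2D(a)^{-3}$ between $a$ and $b$. Otherwise both $\phi[a,b]$ and $\psi(a)$ are at most $2\pi\sigma/D(a)$, and $\sigma\leq\min\{2|b-a|,1\}$. Together with \eqref{comm} and \eqref{Mbound} this shows that
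$$
[x,\phi(H)]K=-2i\,\big(\Pi\Psi^2+S\Psi\big)\qquad\text{with}\quad\|S\|_{\HS}\leq C\sigma^{-1}\M^{1/2}.
$$
We also have $[x,K]=2i((\Pi K)^*-Z_1^*)$ and $\sum_\mu(\Pi_\mu K)^*\Pi_\mu u_j=HKu_j$. The operators $[x,K]$ and $\Pi\Psi$ have norm at most $C$. Using \eqref{Z} we conclude that
$$
\big|\Theta-4\tr\big(\chi H\psi(H)K^2\chi\big)\big|\leq C\sigma^{-1}(\M X)^{1/2}.
$$
Outside $[\frac12,2]$ we have $\psi\leq4\sigma^2$. Hence $X\leq C\tr(\chi H\psi(H)K^2\chi)+C\sigma^2|U|$. Thus $X\leq C\sigma|U|+C\sigma^{-1}(\M X)^{1/2}$, which implies \eqref{wegner}.

\emph{Step 2: proof of \eqref{weakL3}.} Write $f=f_1+f_2$, where $f_2$ is the multiple of $(1-\frac{a-1}\sigma)\,\mathbf 1_{(1,1+\sigma)}(a)$ which makes $f_1$ continuous. Let $P$ and $P'$ be the spectral projections of $H$ for $(1,1+\sigma)$ and $(1-\sigma,1+2\sigma)$. Then $\int_U|I_{f_2}|\leq C\|\chi P\|_{\HS}\|\chi\Pi P\|_{\HS}$. Here $\|\chi P\|_{\HS}\leq CX^{1/2}$, and by \eqref{Mbound}
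$$
\|\chi\Pi P\|_{\HS}\leq\|\chi P'\|_{\HS}\|\Pi P\|+\|(1-P')\Pi P\|_{\HS}\leq CX^{1/2}+C\sigma^{-1}\M^{1/2}.
$$
So \eqref{wegner} gives the required bound for $I_{f_2}$.

Now let $G$ be a real vector field with $|G|\leq\chi$. The numbers $z_{jk}=\re(\langle u_j,Gu_k\rangle\cdot v_{kj})$ are symmetric in $j$ and $k$. Let $h$ be the primitive of $f_1$ which vanishes at infinity. Since $\tr(G\cdot[x,h(H)])=0$, formula \eqref{comm} gives $\sum z_{jk}\,h[a,b]=0$. Therefore
$$
\int_\Omega G\cdot I_{f_1}\,dx=\sum_{j,k}z_{jk}\,q(a,b),\qquad q(a,b)=\tfrac12\big(f_1(a)+f_1(b)\big)-h[a,b].
$$
The kernel $q$ is symmetric and vanishes if $a,b>T+1$. It is bounded by the oscillation of $f_1$ between $a$ and $b$. If this interval meets $(1,1+\sigma)$, then $D(a)\leq3\max\{|b-a|,\sigma\}$. It follows that $|q(a,b)|\leq C\min\{|b-a|,1\}/D(a)$ for $a\leq T+1$. By the Schwarz inequality and \eqref{Mbound},
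$$
\Big|\int_\Omega G\cdot I_{f_1}\,dx\Big|\leq C\M^{\frac12}\Big(\sum_{a\leq T+1}\frac{\|\chi u_j\|^2}{D(a)^2}\Big)^{\frac12}\leq C\sigma^{-1}(\M X)^{\frac12}.
$$
Taking the supremum over $G$ and using \eqref{wegner}, we complete the proof of \eqref{weakL3}.

\emph{Step 3.} Apply \eqref{weakL3} to $U=\{2^{-n-1}<|J|\leq2^{-n}\}$ with $\sigma=2^{-n(p-1)}$. Sum over those $n\geq0$ for which $U$ is not empty. Since $p<\frac32$, we get
$$
\int_\Omega|J|\,|I_f|\,dx\leq C\|J\|_p^p+C\|J\|_\infty^{3-2p}\,\M.\qedhere
$$
\end{proof}

\subsection{A Bochner inequality}
Let $G$ be a real $C^1$ vector field, and let $F^G$ be the matrix $F$ with $G$ in place of $B$. For $u\in H^1_0(\Omega)$, integration by parts and the antisymmetry of $F^G$ give
\begin{equation}\label{curl}
\langle\Pi u,F^G\,\Pi u\rangle=-\int_\Omega G\cdot B\,|u|^2\,dx+\int_\Omega\rot G\cdot\re(\overline u\,\Pi u)\,dx .
\end{equation}

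\begin{lemma}\label{lem:bochner}
Fix $j$, and let $e_k$ be real numbers with $1-e_k=O(1/\lambda_k)$. Put $E=\sum_ke_kv_{kj}u_k$. Then
\begin{align*}
\sum_kw_{jk}\big[ae_k^2+(b-a)(1-e_k)^2\big]\ \geq\ &\|Bu_j\|^2-\int_\Omega J\cdot\re(\overline{u_j}\,\Pi u_j)\,dx\\
&+2\re\langle F\Pi u_j,E\rangle-\langle E,FE\rangle .
\end{align*}
\end{lemma}

For $A=0$ and $e_k=1-a/b$ this reads $\sum_kw_{jk}/\lambda_k\leq1$. In the plane, that inequality is equivalent to \cite[Lemma 3]{Sp}.

\begin{proof}
For $V\in H^1_0(\Omega,\C^3)$ we have the Bochner identity
$$
\|\Pi\cdot V\|^2+\sum_{\mu<\nu}\|\Pi_\mu V_\nu-\Pi_\nu V_\mu\|^2=\sum_\nu\|\Pi V_\nu\|^2+\langle V,FV\rangle .
$$
It follows by integration by parts for $V\in C_0^\infty$, and then by density. The field $V=\Pi u_j-E=\sum_k(1-e_k)v_{kj}u_k$ belongs to $H^1_0$. Hence
$$
2a\sum_kw_{jk}(1-e_k)=2a\,\langle u_j,\Pi\cdot V\rangle\leq a^2+\sum_kw_{jk}\,b\,(1-e_k)^2+\langle V,FV\rangle .
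$$
Write $a^2=a\sum_kw_{jk}$ and rearrange. Then expand $\langle V,FV\rangle$ and use \eqref{curl} with $G=B$.
\end{proof}

We now choose the numbers $e_k$ and a weight. Put $\theta=\frac7{10}$. For parameters $0<\eta,\delta,\ell<\frac12$ and $T>2$ let
$$
\omega(a)=\frac{1+\eta}4\big(a^{-3/2}-T^{-3/2}\big)\quad\text{for }1<a<T,\qquad\omega(a)=0\quad\text{otherwise}.
$$
Call the pair $(a,b)$ \emph{near} if $|b-a|\leq\delta$, and \emph{far} otherwise. Define
$$
e(a,b)=\frac{b-a}{b+\theta a}\quad\text{(near)},\qquad e(a,b)=1-\frac a{\max\{b,\ell\}}\quad\text{(far)},
$$
and, with $e=e(a,b)$,
$$
\Phi(a,b)=\frac{\omega(a)}{a^2}\Big[(1+\theta\,\mathbf 1_{\rm near})\,a\,e^2+(b-a)(1-e)^2\Big].
$$
A direct computation gives
\begin{align}
\Phi(a,b)&=\omega(a)\Big(\frac1a-\frac1b\Big)+\frac{\theta\,\omega(a)(b-a)^2}{ab\,(b+\theta a)}&&\text{(near)},\label{near}\\
\Phi(a,b)&\leq\omega(a)\Big(\frac1a-\frac1{\max\{b,\ell\}}\Big)&&\text{(far)}.\label{far}
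\end{align}

\begin{lemma}\label{lem:kernel}
The parameters can be chosen so that, for all $0<a<b$ with $b>1$,
$$
\kappa(a,b)-\Phi(a,b)-\Phi(b,a)\geq c\,m(a,b).
$$
\end{lemma}

\begin{proof}
Let first $a>1$. For a far pair, \eqref{far} gives $\Phi(a,b)+\Phi(b,a)\leq(1+\eta)\kappa_0$. For a near pair we must add the last terms of \eqref{near}. Their sum is at most
$$
\frac{(1+\eta)\,\theta}{2(1+\theta)}\,\frac{(b-a)^2}{a^{7/2}\,b},\qquad\text{whereas}\qquad\kappa_0\geq\frac38\,\frac{(b-a)^2}{a\,b^{7/2}} .
$$
So in both cases
$$
\Phi(a,b)+\Phi(b,a)\leq(1+\eta)\Big(1+\frac{28}{51}(1+\delta)^{5/2}\Big)\kappa_0 .
$$
Since $\frac{79}{51}<\frac{14}9$, we can fix $\eta$ so that this factor stays below $\frac{14}9$ for all small $\delta$. The claim then follows from Lemma \ref{lem:kappa}.

Now let $a\leq1$, so that $\Phi(a,b)=0$ and $m(a,b)\leq\min\{b-a,1\}$. As $b\to\infty$ we have $\kappa(1,b)\to\frac25$. By \eqref{cross} there is $b_0\geq2$ such that $\kappa(a,b)\geq\frac14$ for $b\geq b_0$. For these $b$ the pair is far and $\Phi(b,a)\leq0$, so the claim holds.

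It remains to treat $1<b<b_0$. Fix $T$ so large and $\delta$ so small that
$$
(1-\delta)\,\omega(b)\geq\tfrac14\big(1+\tfrac\eta2\big)\,b^{-3/2}\qquad\text{for }1<b<b_0 .
$$
If $a\geq\ell$, then \eqref{near} and \eqref{far} give $-\Phi(b,a)\geq(1-\delta)\,\omega(b)(\frac1a-\frac1b)$. By \eqref{cross2},
$$
\kappa(a,b)-\Phi(b,a)\geq\tfrac\eta8\,b_0^{-5/2}(b-a).
$$
If $a<\ell$, the pair is far and $\kappa(a,b)\geq-\frac25$ by \eqref{cross}. Moreover $-\Phi(b,a)\geq\frac14b_0^{-3/2}(\ell^{-1}-1)$, which exceeds $1$ if $\ell$ is small enough.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:high}]
Fix the parameters as in Lemma \ref{lem:kernel}. Split $\M=\M_++\M_-$ according to whether $b>1$ or $b\leq1$. By \eqref{defect} and Lemma \ref{lem:kernel},
\begin{equation}\label{step0}
L|\Omega|-R_1(1)\geq c\,\M_++\sum_{j,k}w_{jk}\,\Phi(a,b).
\end{equation}
The last sum converges absolutely, since only finitely many $j$ contribute.

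For $1<a<T$ we apply Lemma \ref{lem:bochner} with $e_k=e(a,b)$. Decompose the corresponding vector as $E_j=E_j'+E_j''$, according to near and far pairs. We have $|e(a,b)|\leq C\min\{|b-a|,1\}$, so $\sum_j\|E_j\|^2\leq C\M$ by \eqref{Mbound}. Hence $\sum_j|\langle E_j,FE_j\rangle|$ is negligible. By Lemma \ref{lem:far}, and since $\|J\|_2^2\leq\|J\|_p^p$, the sum $\sum_j|\langle F\Pi u_j,E_j''\rangle|$ is negligible as well. For the near part we use
$$
2\re\langle F\Pi u_j,E_j'\rangle\geq-\frac1{\theta a}\|F\Pi u_j\|^2-\theta a\,\|E_j'\|^2 .
$$
The last term accounts for the factor $1+\theta\,\mathbf 1_{\rm near}$ in $\Phi$. Multiply by $f(a)=\omega(a)/a^2$ and sum over $j$. With Lemmas \ref{lem:weyl} and \ref{lem:current} we get
\begin{align*}
\sum_{j,k}w_{jk}\,\Phi(a,b)&\geq\sum_jf(a)\Big(\|Bu_j\|^2-\frac{\|F\Pi u_j\|^2}{\theta a}\Big)-\int_\Omega J\cdot I_f\,dx+\Ng\\
&=\Big(1-\frac2{3\theta}\Big)\|B\|_2^2\int f\,dn+\Ng .
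\end{align*}
Since $1-\frac2{3\theta}=\frac1{21}>0$, inequality \eqref{step0} becomes
\begin{equation}\label{step1}
L|\Omega|-R_1(1)\geq c\,\big(\M_++\|B\|_2^2\big)+\Ng .
\end{equation}

To absorb $\Ng$ we still need to control $\M_-$. For this we use Lemma \ref{lem:bochner} again, now with $e_k=(b-a)/(b+1)$. Then
$$
ae_k^2+(b-a)(1-e_k)^2=\frac{(a+1)(b-a)}{b+1}-e_k^2 .
$$
Since $\|B\|_\infty\leq\frac12$, we have $2\re\langle F\Pi u_j,E\rangle-\langle E,FE\rangle\geq-2\|F\Pi u_j\|^2-\|E\|^2$. Therefore
$$
\sum_kw_{jk}\,\frac{(a+1)(b-a)}{b+1}\geq-2\|F\Pi u_j\|^2-\int_\Omega J\cdot\re(\overline{u_j}\,\Pi u_j)\,dx .
$$
Multiply by $\omega_1(a)/(a+1)^2$, where $\omega_1(a)=(1-|a-1|)_+$, and sum over $j$. Lemmas \ref{lem:weyl} and \ref{lem:current} give
$$
\sum_{j<k}w_{jk}\,\big(\omega_1(a)-\omega_1(b)\big)\,\frac{b-a}{(a+1)(b+1)}\geq-C\|B\|_2^2+\Ng .
$$
The coefficient of $w_{jk}$ on the left is at most $-m(a,b)$ if $b\leq1$, and at most $Cm(a,b)$ if $b>1$. Hence $\M_-\leq C(\M_++\|B\|_2^2)+\Ng$.

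Consequently \eqref{step1} holds with $\M$ in place of $\M_+$ and a smaller $c$. By the definition of $\Ng$, for $\|B\|_\infty$ and $\|J\|_\infty$ small enough we obtain
$$
L|\Omega|-R_1(1)\geq c\,\big(\M+\|B\|_2^2\big)-C\|J\|_p^p .
$$
Finally, \eqref{heat} shows that
$$
C\M\geq\int_\Omega\int_{\R^3\setminus\Omega}g_1(x-y)^2\,dy\,dx .
$$
By the Riesz rearrangement inequality \cite[Thm.~3.7]{LL}, the right side is smallest when $\Omega$ is a ball of the given volume. For a ball it is at least $c\min\{|\Omega|,|\Omega|^{2/3}\}$. This proves \eqref{high}.
\end{proof}

\subsection{Fields of arbitrary strength}
Where $|B|$ is comparable to $\Lambda$, the bound for constant fields has room to spare. This allows us to remove the upper bound on $|B|$.

\begin{proposition}\label{prop:any}
Let $1<p<\frac32$. There are $\eps,c,C$, depending only on $p$, such that if $A\in C^2(\R^3,\R^3)$ and $|\nabla B|\leq\eps(\Lambda+|B|)^{3/2}$ on $\R^3$, then for all $\Omega$
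$$
\sum_j(\Lambda-\lambda_j)_+\leq L|\Omega|\Lambda^{\frac52}-c\,\Sr(\Omega,\Lambda)-c\,\Br(\Omega,\Lambda)+C\Lambda^{\frac{5-3p}2}\!\int_{\Omega\cap\{|B|<\Lambda\}}\!|J|^p\,dx .
$$
\end{proposition}

\begin{proof}
We may assume that $\Lambda=1$ and that $\Omega$ is bounded. Let $2\beta\leq1$ be an admissible value of $\eps$ in Theorem \ref{thm:high}. Put $\Omega_*=\Omega\cap\{|B|>\beta\}$, so that $|\Omega_*|\leq\beta^{-2}\Br(\Omega,1)$. Divide $(\beta,2\beta)$ into $n$ equal intervals. One of them, say $(s,s')$, satisfies
$$
|\Omega\cap\{s<|B|<s'\}|\leq|\Omega_*|/n .
$$
Choose smooth functions $\chi_0,\chi_1,\chi_2$ of $|B(x)|$ with $\chi_0^2+\chi_1^2+\chi_2^2=1$ as follows. The function $\chi_0$ equals $1$ for $|B|\leq s$ and is supported in $\{|B|<s'\}$. The function $\chi_2$ vanishes for $|B|\leq4$ and equals $1$ for $|B|\geq8$. We can arrange that $\sum_\nu|\nabla\chi_\nu|^2\leq Cn^2\eps^2$, and this sum vanishes where $|B|\leq\beta$.

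By \eqref{diamag} we have $\sum_{\lambda_j<1}|u_j|^2\leq1$. The IMS localization formula therefore gives
$$
R_1(1)\leq X_0+X_1+X_2+Cn^2\eps^2|\Omega_*|,\qquad X_\nu=\sum_{\lambda_j<1}\big(\|\chi_\nu u_j\|^2-\|\Pi\chi_\nu u_j\|^2\big).
$$

\emph{Weak field.} Let $\Omega_0=\Omega\cap\{|B|<s'\}$. The operator $\sum_{\lambda_j<1}|\chi_0u_j\rangle\langle\chi_0u_j|$ lies between $0$ and $1$, and $\chi_0u_j\in H^1_0(\Omega_0)$. So $X_0$ is at most the Riesz mean of $\Omega_0$. For small $\eps$, Theorem \ref{thm:high} applies and yields
$$
X_0\leq L|\Omega_0|-c\,\Sr(\Omega_0,1)-c\,\Br(\Omega_0,1)+C\int_{\Omega_0}|J|^p\,dx .
$$

\emph{Strong field.} Apply \eqref{curl} to $u=\chi_2u_j$ and $G=B/|B|$. On the support of $\chi_2$ we have $|\rot G|\leq C\eps|B|^{1/2}$. Hence
$$
\big\||B|^{1/2}u\big\|^2\leq\|\Pi u\|^2+C\eps\,\big\||B|^{1/2}u\big\|\,\|\Pi u\| .
$$
For small $\eps$ this gives $\|\Pi u\|^2\geq\frac12\||B|^{1/2}u\|^2\geq2\|u\|^2$. Thus $X_2\leq0$.

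\emph{Intermediate field.} Let $H_0$ be the Landau Hamiltonian in $L^2(\R^3)$ with a constant field of strength $B_0>0$. The kernel of $(\mu-H_0)_+$ has the constant diagonal
\begin{equation}\label{landau}
\mathcal L(B_0,\mu)=\frac{B_0}{3\pi^2}\sum_{k\geq1}\big(\mu-(2k-1)B_0\big)_+^{3/2}.
\end{equation}
As in \cite{ELV}, we note that $\mathcal L(B_0,1)$ is a midpoint sum for $L=\frac1{6\pi^2}\int_0^\infty(1-t)_+^{3/2}dt$. The integrand is convex, and strictly so on $(0,1)$. Hence there is $c_1>0$ with $\mathcal L(B_0,1)\leq L-2c_1$ for all $B_0\in[\beta/2,9]$.

Let $r$ be large and $\eps\leq r^{-4}$. Take a real $\varphi\in C_0^\infty(\R^3)$ supported in $\{|x|<r\}$, with $\|\varphi\|=1$ and $\|\nabla\varphi\|\leq C/r$. Put $\varphi_z=\chi_1\,\varphi(\cdot-z)$. If $\varphi_z\neq0$, then $\beta/2\leq|B|\leq9$ and $|\nabla B|\leq C\eps$ on the ball $\{|x-z|<r\}$. On this ball $A$ differs by at most $Cr^2\eps$ from a potential $A_z$ of the constant field $B(z)$. Let $H_z$ be the corresponding Landau Hamiltonian. The IMS formula and the Schwarz inequality give
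$$
X_1\leq\int_{\R^3}\sum_{\lambda_j<1}\big\langle\varphi_zu_j,\big(1+Cr^{-2}-(1-r^{-2})H_z\big)\varphi_zu_j\big\rangle\,dz .
$$
We replace the operator by its positive part and use Bessel's inequality. Since $\mathcal L$ is continuous, we can fix $r$ so large that
$$
X_1\leq(L-c_1)\int_\Omega\chi_1^2\,dx\leq(L-c_1)\,|\Omega\setminus\Omega_0|+\frac Ln\,|\Omega_*| .
$$

We add the three bounds and use $\Br(\Omega,1)\leq\Br(\Omega_0,1)+|\Omega\setminus\Omega_0|$ and $\Sr(\Omega,1)\leq\Sr(\Omega_0,1)+|\Omega\setminus\Omega_0|$. With a constant $c$ independent of $n$ and $\eps$, this gives
$$
R_1(1)\leq L|\Omega|-c\,\Sr(\Omega,1)-c\,\Br(\Omega,1)+C\Big(\frac1n+n^2\eps^2\Big)|\Omega_*|+C\int_{\Omega_0}|J|^p\,dx .
$$
Choose first $n$ large and then $\eps$ small. The term with $|\Omega_*|$ is then absorbed by $\Br(\Omega,1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:slow}]
For small $\eps_0$, Proposition \ref{prop:any} with $p=\frac43$ applies at every $\Lambda>0$. By \eqref{slow} we have $|J|^{4/3}\leq C\eps_0^{4/3}|B|^2$. So the last term there is at most $C\eps_0^{4/3}\Br(\Omega,\Lambda)$, and it is absorbed if $\eps_0$ is small. The case $\gamma>1$ follows by integration in $\Lambda$ \cite{AL}.
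\end{proof}

\begin{proof}[Proof of Corollaries \ref{cor:slow} and \ref{cor:vacuum}]
For $J=0$, inequality \eqref{high} is \eqref{main}. To pass from \eqref{main} to \eqref{mainly} we use
\begin{equation}\label{legendre}
\sum_{j=1}^N\lambda_j\geq N\Lambda-\sum_j(\Lambda-\lambda_j)_+\qquad\text{with}\quad\Lambda=\Big(\frac{6\pi^2N}{|\Omega|}\Big)^{2/3}.
\end{equation}
For this $\Lambda$ we have $N\Lambda-L|\Omega|\Lambda^{5/2}=C_3|\Omega|^{-2/3}N^{5/3}$ and $\Sr(\Omega,\Lambda)\geq|\Omega|^{-2/3}N^{4/3}$. Moreover, $\Br$ is increasing in $\Lambda$.
\end{proof}

\section{\bf Further consequences}

Proposition \ref{prop:any} also applies to fields that violate \eqref{slow}, provided the energy is high enough. The thresholds below do not depend on the supremum of the field.

\begin{corollary}
Let $A\in C^2(\R^3,\R^3)$ and $g=\|\nabla B\|_\infty<\infty$.
\begin{enumerate}
\item[(a)] Inequality \eqref{mainly} holds for all $\Omega$ and all $N\geq C(g|\Omega|)^{4/3}$.
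\item[(b)] Suppose that $\inf|B|>0$. Then there is $\Lambda_0$, depending only on $g$ and $\inf|B|$, such that \eqref{main} holds for all $\Omega$ and all $\Lambda\geq\Lambda_0$.
\end{enumerate}
\end{corollary}

\begin{proof}
(a) Take $\Lambda$ as in \eqref{legendre} and $p=\frac43$. Since $N\geq N^{3/4}\geq C^{3/4}g|\Omega|$, the hypothesis of Proposition \ref{prop:any} holds if $C$ is large. The error term is at most a constant times $|\Omega|^{-2/3}N^{1/3}(g|\Omega|)^{4/3}$, and so it is absorbed by $\Sr$.

(b) Take $p=\frac75$. The error term is at most $C\Lambda^{2/5}g^{7/5}|\Omega|$. For large $\Lambda$ it is absorbed by $\Br(\Omega,\Lambda)\geq\Lambda^{1/2}(\inf|B|)^2|\Omega|$.
\end{proof}

\begin{remark}\label{rem:open}
Our results leave \eqref{liyau} open for fields whose variation is too fast for the current term to be absorbed. This includes fields that change appreciably within one magnetic length at energies comparable to $|B|$, and fields that oscillate on the scale $\Lambda^{-1/2}$. We have not tried to compute $\eps_0$. The dimension enters through the choice of $\theta$. The diamagnetic term requires $\theta>\frac23$, and the proof of Lemma \ref{lem:kernel} requires $\theta<\frac57$. We make no claim for $d\geq4$.
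\end{remark}

\end{document}
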